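\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\breps{\bar\varepsilon}
\def\Prob{\mathbb{P}}
\def\EXP{\mathbb{E}}
\def\bbB{\mathbb{B}}
\def\bbL{\mathbb{L}}
\def\bbS{\mathbb{S}}
\def\Tor{\mathbb{T}}
\def\reals{\mathbb{R}}
\def\integers{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\fP{\mathfrak{P}}
\def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}}
\def\fq{\mathfrak{q}}

\begin{document}
\title[Heat kernel approach to limit theorems on a strip]
{Heat kernel approach to limit theorems for recurrent diffusive random walks on a strip.}
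\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{random walks on a strip, heat kernel, sector condition, CLT, Local Limit Theorem, environment viewed from the particle}
\subjclass[2020]{Primary: 60K37; Secondary: 60F05, 60J10}

\begin{abstract}
We give a short proof of the limit theorems of Dolgopyat and Goldsheid for recurrent diffusive random walks on a strip: the Central Limit Theorem with a polynomial error bound, the Local Limit Theorem, and mixing of the environment viewed by the particle. All of them follow from one elementary estimate on the gradient of the heat kernel. The environment is fixed and the walk need not be reversible. The proof uses fewer hypotheses than the original one and gives a better error bound.
\end{abstract}

\maketitle

\section{Introduction.}
One-dimensional random walks in random environment, studied since the work of Solomon \cite{So}, need not be diffusive even when they are recurrent. Sinai \cite{S1} showed that the displacement after $N$ steps is typically of order $\ln^2N$. For walks on a strip, which were introduced in \cite{BG1} and include the walks on $\integers$ with bounded jumps, the behavior is governed by the potential. A recurrent walk in an independent environment exhibits the Sinai behavior if the potential is unbounded \cite{BG2}, and satisfies the Central Limit Theorem (CLT) if it is bounded \cite{DG4}. The CLT for Diophantine quasiperiodic environments was obtained in \cite{Br, DG4}.

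In \cite{DG}, Dolgopyat and Goldsheid considered a single fixed environment with bounded potential. Under averaging conditions on the harmonic coordinate $\fm$ and the invariant measure $\rho$, they proved a functional CLT, a rate of convergence, a Local Limit Theorem (LLT), and mixing of the environment viewed by the particle. Their route to the LLT passes through an expansion of the Green function, a block decomposition of the trajectory, convergence of local times, the rate in the CLT, a bootstrap to small scales, and a local theorem for sums of holding times.

In this paper we deduce all four results from one bound: if the walk is lazy, then the density $u_t(z)=\Prob(\xi_t=z)/\rho(z)$ satisfies
\begin{equation}\label{Key}
\|\nabla u_t\|_{\ell^2}\le Ct^{-3/4}.
\end{equation}
Besides being shorter, this approach

\begin{itemize}
\item gives the LLT with no assumption on the speed of averaging;
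\item shows that the conditions imposed in \cite{DG} on the quadratic variation follow from the other conditions;
\item raises the exponent in the CLT from $\min(\frac\beta2,\frac18)$ to $\min(\frac\beta2,\frac14)$, and to $\frac\beta2$ for lazy walks, where $\beta$ is the averaging exponent.
\end{itemize}

Let us describe the method and its sources. For reversible nearest neighbor walks, Stenlund \cite{Stn} and Derrien \cite{De} used \eqref{Key}, together with Nash's method \cite{N}, to upgrade a known CLT to an LLT. Their works are the closest to ours, and Section \ref{ScLLT} is their argument. Their proofs of \eqref{Key} rely on self-adjointness, which fails on the strip. We replace it by a sector inequality. Such inequalities and heat kernel bounds are known for chains which decompose into bounded cycles \cite{Ma, DKo, DKu}, and the resulting time regularity was studied for centered walks on groups by Dungey \cite{Du}. On the strip no cycles are needed: the sector inequality is a summation by parts with the current between two layers. (The conserved current of $\fm$ appears already in \cite[Lemma 4.1]{DG}.) A doubling argument then gives \eqref{Key}. Since this does not use the CLT, we can prove \eqref{Key} first and obtain mixing and the CLT from it. The rate comes from Lindeberg's method, as used for martingales by Bolthausen \cite{B}.

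The model is defined in Section \ref{ScModel} and the results are stated in Section \ref{ScResults}. Section \ref{ScHeat} proves \eqref{Key}. Mixing, the CLT and the LLT are derived in Sections \ref{ScMix}, \ref{ScCLT} and \ref{ScLLT}. The only outside results used in the proofs of the general theorems are the Azuma--Hoeffding inequality and the martingale CLT. Appendix \ref{App} serves only to check the hypotheses in two examples. We do not discuss the skew Brownian limits of \cite[Section 7]{DG}.

\section{Definition of the model and preliminaries.}\label{ScModel}

\subsection{Conventions and notation.}
Let $\bbS=\integers\times\{1,\dots,m\}$ and let $x(z)$ be the first coordinate of $z\in\bbS$. Put $\bbL_n=\{z:x(z)=n\}$ and $\bbB_n=\bbL_n\cup\bbL_{n+1}$. We identify a function $f$ on $\bbS$ with the column vectors $f_n=(f(n,i))_i$, and a measure $\rho$ with the row vectors $\rho_n$. The norm of a matrix is its largest absolute row sum. Set
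\[
\nabla_nf=\max_{\bbB_n}f-\min_{\bbB_n}f,\qquad \|\nabla f\|^2=\sum_n(\nabla_nf)^2 .
\]
The letters $c,C$ denote positive constants which may depend on the environment and on the observable $h$, but not on time. The standard normal distribution function is $\Phi$, and $\varphi_D$ is the centered normal density with variance $D$.

\subsection{The model.}
An environment is a sequence of non-negative $m\times m$ matrices $(P_n,Q_n,R_n)$ with $(P_n+Q_n+R_n)\one=\one$. The walk $\xi_t=(X_t,Y_t)$ jumps from $(n,i)$ to $(n+1,j)$, $(n-1,j)$, $(n,j)$ with probabilities $P_n(i,j)$, $Q_n(i,j)$, $R_n(i,j)$. We write $\fP$ for its transition kernel and $\Prob_z$ for its law when $\xi_0=z$. The subscript is dropped for a starting point which is fixed once and for all. Let
\[
\cL f=\fP f-f,\qquad \Gamma f(z)=\sum_w\fP(z,w)(f(w)-f(z))^2 .
\]
As in \cite{DG}, we assume that for some $\breps>0$ and $k_0$, and for all $n,i,j$,
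\begin{equation}\label{Ell}
\|R_n^{k_0}\|\le1-\breps,\quad ((I-R_n)^{-1}P_n)(i,j)\ge\breps,\quad ((I-R_n)^{-1}Q_n)(i,j)\ge\breps .
\end{equation}
The walk is called \emph{lazy} if $R_n(i,i)\ge\breps$ for all $n,i$.

\begin{lemma}\label{LmPath}
There are $\ell$ and $p_*>0$ such that, for every $n$, any point of $\bbB_n$ can be reached from any other by a path in $\bbB_n$ with at most $\ell$ steps, each of probability at least $p_*$.
\end{lemma}

\begin{proof}
Choose $k_1$ with $\|R_n^{k_1}\|\le\breps/2$ for all $n$. Since $(I-R_n)^{-1}P_n$ is substochastic, \eqref{Ell} gives $\sum_{k<k_1}(R_n^kP_n)(i,j)\ge\breps/2$. Hence one of the at most $k_1m^{k_1}$ paths from $(n,i)$ to $(n+1,j)$ counted in this sum has probability at least $p_*=\breps/(2k_1m^{k_1})$. The same applies to $Q_{n+1}$. Two points of one layer are joined through the other layer.
\end{proof}

\subsection{Walks in bounded potential.}
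The theorems of \cite{DG} are stated in terms of two objects, which exist whenever the potential is bounded \cite{DG4}:

\smallskip
(I) a function $\fm$ on $\bbS$ with $\cL\fm=0$ and $K:=\sup_n\nabla_n\fm<\infty$;

(II) a positive bounded solution $\rho$ of $\rho_n=\rho_{n-1}P_{n-1}+\rho_nR_n+\rho_{n+1}Q_{n+1}$.
\smallskip

\noindent
We use nothing else about the potential. For a bounded function $h$ define $S_h$ by
\[
S_h(0)=0,\qquad S_h(n)-S_h(n-1)=\rho_nh_n\quad(n\in\integers).
\]
\emph{From now on we assume \eqref{Ell}, {\rm(I)}, {\rm(II)} and the averaging conditions of \cite{DG}:}
\begin{equation}\label{Av}
\lim_{n\to\pm\infty}\frac{\fm(n,1)}{n}=1,\qquad \lim_{n\to\pm\infty}\frac{S_1(n)}{n}=a .
\end{equation}

The process $M_t=\fm(\xi_t)$ is a martingale. Its increments are bounded by $K$ and have conditional variance $\fq(\xi_t)$, where $\fq=\Gamma\fm$. By \eqref{Av}, $1+|X_t|$ and $1+|M_t|$ are comparable, so
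\begin{equation}\label{Mom}
\EXP_zX_t^2\le C(1+x(z)^2+t).
\end{equation}
The Azuma--Hoeffding inequality bounds the probability of $|M_t-M_{t'}|>u|t-t'|^{1/2}$ by $2e^{-u^2/2K^2}$. Hence there is $C_0\ge1$ such that for $N\ge3$, outside an event of $\Prob$-probability $O(N^{-2})$,
\begin{equation}\label{Azuma}
|M_t-M_{t'}|\le|t-t'|^{1/2}\ln N\quad\text{and}\quad |X_t|\le C_0\sqrt N\ln N\qquad\text{for all }t,t'\le2N .
\end{equation}

\section{The results and their application to some classes of environments.}\label{ScResults}

\subsection{Classes of environments.}
We recall the three examples of \cite{DG}. In each of them \eqref{Ell} is assumed and the walk is recurrent.

\begin{example}\label{ExQP}
{\bf Quasiperiodic environments.} The triple $(P_n,Q_n,R_n)$ is a $C^\infty$ function of $\omega+n\gamma\in\Tor^d$, where $\gamma$ is Diophantine.
\end{example}

\begin{example}\label{ExInd}
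{\bf Independent environments.} The triples $(P_n,Q_n,R_n)$ are i.i.d.\ and the potential is bounded.
\end{example}

\begin{example}\label{ExPert}
{\bf Perturbations of the simple random walk.} Here $m=1$, and the walk moves right and left with probabilities $p_n$ and $q_n=1-p_n$, where $p_n=\frac12+O(|n|^{-\kappa})$, $\kappa>1$, and $\prod_{n\in\integers}p_n/q_n=1$.
\end{example}

\subsection{The results.}
Let
\[
J=\rho_0P_0\fm_1-\rho_1Q_1\fm_0,\qquad D=2J/a .
\]
We shall see that $J$ and $a$ are positive.

\begin{theorem}\label{ThFCLT}
{\bf (Functional CLT)} As $N\to\infty$, the process $X_{\lfloor Ns\rfloor}/\sqrt N$ converges in law to the centered Brownian Motion with variance $Ds$.
\end{theorem}

\begin{theorem}\label{ThRate}
{\bf (Effective CLT)} Suppose that for some $0<\beta\le1$
\begin{equation}\label{AvRate}
|\fm(n,1)-n|+|S_1(n)-an|=O(|n|^{1-\beta})\quad\text{as }n\to\pm\infty .
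\end{equation}
Let $\upsilon=\frac\beta2$ if the walk is lazy and $\upsilon=\min(\frac\beta2,\frac14)$ otherwise. Then for $N\ge3$
\[
\sup_y\left|\Prob\left(\frac{X_N}{\sqrt{DN}}\le y\right)-\Phi(y)\right|\le CN^{-\upsilon}\ln^{5/2}N .
\]
\end{theorem}

\begin{theorem}\label{ThLLT}
{\bf (Local Limit Theorem)} If the walk is lazy then, uniformly in $i$ and in $k/\sqrt N$ from a compact set,
\[
\Prob(\xi_N=(k,i))\sim\frac{\rho(k,i)}{a}\,\varphi_{DN}(k)\quad\text{as }N\to\infty .
\]
\end{theorem}

\begin{theorem}\label{ThMix}
{\bf (Mixing)} If the walk is lazy, $h$ is bounded and $S_h(n)/n\to\fh$ as $n\to\pm\infty$, then $\EXP\, h(\xi_N)\to\fh/a$.
\end{theorem}

\begin{remark}
These statements contain Theorems 6.1, 6.8, 10.1 and 9.1 of \cite{DG}, respectively. The variance there is $b/a$ with $b=\lim S_\fq(n)/n$, and Lemma \ref{LmCurrent}(c) below shows that $b=2J$. The quantitative hypotheses of \cite{DG} concern all sufficiently long intervals, and \eqref{AvRate} is the case of intervals with an endpoint at $0$. The self-averaging condition of \cite{DG} requires the averages of $\rho_nh_n$ over windows of length $o(N^{1/4})$ to be close to $\fh$ throughout $|n|\le C\sqrt N$; adding up the windows gives $S_h(n)/n\to\fh$. Laziness is not repeated in the statement of \cite[Theorem 10.1]{DG}, but it is imposed in Section 3 of that paper and used in the proof. The simple random walk shows that it cannot just be dropped.
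\end{remark}

\begin{corollary}\label{CrEx}
The following holds for every environment in Examples \ref{ExQP} and \ref{ExPert}, and for almost every environment in Example \ref{ExInd}.

$(a)$ The functional CLT holds, and the error in the CLT is $O(N^{-\upsilon+\eps})$ for each $\eps>0$. Here $\upsilon=\frac14$ in Examples \ref{ExQP} and \ref{ExInd}, $\upsilon=\frac12$ for lazy walks in Example \ref{ExQP}, and $\upsilon=\min(\frac{\kappa-1}2,\frac14)$ in Example \ref{ExPert}.

$(b)$ Theorems \ref{ThLLT} and \ref{ThMix} apply to lazy walks in Examples \ref{ExQP} and \ref{ExInd}.

$(c)$ In Example \ref{ExPert} let $\xi_0=0$ and normalize $\rho$ so that $\rho(n)\to1$. Then $\Prob(\xi_N=k)\sim2\rho(k)\varphi_N(k)$ uniformly for $k\equiv N\pmod 2$ with $k/\sqrt N$ bounded. If $h$ is bounded and the Ces\`aro averages of $\rho h$ over the even and over the odd integers tend to $\fh$ in both directions, then $\EXP\,h(\xi_N)\to\fh$.
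\end{corollary}

\section{The heat kernel.}\label{ScHeat}

\subsection{The current.}
Define the current of a function $f$ between the layers $n$ and $n+1$ by
\[
J_n(f)=\rho_nP_nf_{n+1}-\rho_{n+1}Q_{n+1}f_n .
\]
Substituting $\rho_n(R_n-I)=-\rho_{n-1}P_{n-1}-\rho_{n+1}Q_{n+1}$ into $\rho_n(\cL f)_n$ gives
\begin{equation}\label{Div}
\rho_n(\cL f)_n=J_n(f)-J_{n-1}(f).
\end{equation}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $\ell^2(\rho)$.

\begin{lemma}\label{LmCurrent}
$(a)$ For all $n$ and $f$ we have $J_n(\fm)=J>0$ and $|J_n(f)|\le C\nabla_nf$.

$(b)$ $\inf\rho>0$, and $(\nabla_nf)^2\le C\sum_{z\in\bbB_n}\rho(z)\Gamma f(z)$.

$(c)$ $S_\fq(n)=2J\fm(n,1)+O(1)$. Each unit interval contains $\fm(z)$ for at most $C$ sites $z$.

$(d)$ {\rm(Sector inequality)} $|\langle g,\cL f\rangle|\le C\|\nabla g\|\,\|\nabla f\|$ for finitely supported $f,g$.
\end{lemma}

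\begin{proof}
(a) By \eqref{Div}, neither $J_n(1)$ nor $J_n(\fm)$ depends on $n$. Since $J=\fm(n,1)J_n(1)+O(1)$ and $\fm$ is unbounded, $J_n(1)=0$. So we may subtract a constant from $f$ in $J_n(f)$, which gives
\begin{equation}\label{JBound}
|J_n(f)|\le C\max_{\bbB_n}\rho\cdot\nabla_nf .
\end{equation}
Now take $f=\max(\fm,0)$. Then $\cL f\ge0$. The inequality is strict at some site, because the walk can pass from $\{f=0\}$ to $\{f>0\}$. Also $J_n(f)=0$ near $-\infty$ and $J_n(f)=J$ near $+\infty$. Summing \eqref{Div} we get $J>0$.

(b) By \eqref{JBound} with $f=\fm$ we have $\max_{\bbB_n}\rho\ge c$. Since $\rho(w)\ge\rho(z)\fP(z,w)$, Lemma \ref{LmPath} gives $\min_{\bbB_n}\rho\ge cp_*^\ell$. For the second claim, join the points of minimum and maximum of $f$ on $\bbB_n$ by the path of Lemma \ref{LmPath}. One of its steps changes $f$ by at least $\nabla_nf/\ell$.

(c) We have $\fq=\cL(\fm^2)$, so $S_\fq(n)=J_n(\fm^2)-J_0(\fm^2)$. With $s=\fm(n,1)$,
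\[
J_n(\fm^2)=2sJ+J_n((\fm-s)^2)=2sJ+O(1).
\]
Next, (b) and (a) give $S_\fq(n+1)-S_\fq(n-1)\ge c(\nabla_n\fm)^2\ge cJ^2$. Hence $\fm(n+k,1)-\fm(n,1)\ge ck-C$ for $k\ge0$, which proves the second claim.

(d) Replacing $g(n,i)$ by $g(n,1)$ changes $\langle g,\cL f\rangle$ by at most $C\sum_n\nabla_ng\,(\nabla_{n-1}f+\nabla_nf)$. By \eqref{Div}, what remains is
\[
\sum_ng(n,1)\big(J_n(f)-J_{n-1}(f)\big)=\sum_n\big(g(n,1)-g(n+1,1)\big)J_n(f).
\]
Now use (a) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The gradient estimate.}

\begin{proposition}\label{PrHeat}
Let the walk be lazy and put $u_t(w)=\Prob_z(\xi_t=w)/\rho(w)$. Then, uniformly in $z\in\bbS$ and $t\ge1$,
\[
\sup u_t\le Ct^{-1/2},\qquad\|\nabla u_t\|\le Ct^{-3/4}.
\]
\end{proposition}

\begin{proof}
The adjoint $\fP^*(w,w')=\rho(w')\fP(w',w)/\rho(w)$ is a Markov kernel with invariant measure $\rho$, and $\fP^*(w,w)\ge\breps$. For finitely supported $f$,
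\[
\|f\|^2-\|\fP^*f\|^2=\frac12\sum_{w,w',w''}\rho(w)\fP^*(w,w')\fP^*(w,w'')\big(f(w')-f(w'')\big)^2 .
\]
Keep only the terms with $w'=w$ or $w''=w$ and apply Lemma \ref{LmCurrent}(b). This gives
\begin{equation}\label{Diss}
\|f\|^2-\|\fP^*f\|^2\ge\breps\sum_w\rho(w)\Gamma f(w)\ge c\|\nabla f\|^2 .
\end{equation}
Summing the increments of $f^2$ along a row of the strip, we also have
\begin{equation}\label{Sob}
\sup f^2\le C\|f\|\,\|\nabla f\| .
\end{equation}

Let $v_t=u_t-u_{t+1}$. Then $u_{t+1}=\fP^*u_t$ and $v_{t+1}=\fP^*v_t$. By \eqref{Diss}, the norms $\|u_t\|$ and $\|v_t\|$ are non-increasing, and
\begin{equation}\label{Sum}
\sum_{k\ge t}\|\nabla u_k\|^2\le C\|u_t\|^2,\qquad\sum_{k\ge t}\|\nabla v_k\|^2\le C\|v_t\|^2 .
\end{equation}
Since $u_k$ is a probability density, $\|u_k\|^2\le\sup u_k$, so \eqref{Sob} gives Nash's inequality
\[
\|u_k\|^6\le C\|\nabla u_k\|^2 .
\]
The sector inequality gives
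\[
\|v_k\|^2=\langle(I-\fP^*)u_k,v_k\rangle=-\langle u_k,\cL v_k\rangle\le C\|\nabla u_k\|\,\|\nabla v_k\| .
\]
Sum these two inequalities over $t'\le k\le t$, where $t'=\lfloor t/2\rfloor$. By monotonicity and \eqref{Sum},
\[
(t+1)\|u_t\|^6\le C\|u_{t'}\|^2,\qquad (t+1)\|v_t\|^2\le C\|u_{t'}\|\,\|v_{t'}\| .
\]
In terms of $U_t=(t+1)^{1/4}\|u_t\|$ and $V_t=(t+1)^{5/4}\|v_t\|$ this reads
\[
U_t^6\le CU_{t'}^2,\qquad V_t^2\le CU_{t'}V_{t'} .
\]
As $U_0,V_0\le C$, induction shows first that $U_t$ is bounded and then that $V_t$ is bounded. Finally, by \eqref{Diss},
\[
c\|\nabla u_t\|^2\le\|u_t\|^2-\|u_{t+1}\|^2\le2\|u_t\|\,\|v_t\|\le Ct^{-3/2},
\]
and \eqref{Sob} gives $\sup u_t^2\le Ct^{-1/4}t^{-3/4}$.
\end{proof}

\section{Environment viewed by the particle.}\label{ScMix}
In this section the walk is lazy. The next lemma expresses the fact that a slowly varying density does not see an observable with zero average. Put
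\[
\Theta_h(r)=1+\max_{|n|\le r+1}|S_h(n)|,\qquad \|g\|_{BV}=\sup|g|+\sum_n\nabla_ng .
\]

\begin{lemma}\label{LmAv}
Let $h$ be bounded. For all $g$, $z$, $r\ge1$ and $1\le t\le r^2$,
\[
\big|\EXP_z[h(\xi_t)g(\xi_t)]\big|\le C\|g\|_{BV}\Big(\Theta_h(r)\,r^{1/2}t^{-3/4}+\Prob_z(|X_t|>r)\Big).
\]
\end{lemma}

\begin{proof}
Let $f=gu_t$. The contribution of the event $|X_t|\le r$ is
\[
\sum_{|x(w)|\le r}\rho(w)h(w)f(w)=\sum_{|n|\le r}\big(S_h(n)-S_h(n-1)\big)f(n,1)+O\Big(\sum_{|n|\le r}\nabla_nf\Big).
\]
After summation by parts, its absolute value is at most
\[
C\Theta_h(r)\Big(\sup|f|+\sum_{|n|\le r}\nabla_nf\Big)\le C\Theta_h(r)\|g\|_{BV}\Big(\sup u_t+\sum_{|n|\le r}\nabla_nu_t\Big).
\]
By Proposition \ref{PrHeat} and the Cauchy--Schwarz inequality, the last factor is at most $C(t^{-1/2}+r^{1/2}t^{-3/4})\le Cr^{1/2}t^{-3/4}$.
\end{proof}

The following corollary contains Theorem \ref{ThMix}.

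\begin{corollary}\label{CrLLN}
If $h$ is bounded and $S_h(n)/n\to\fh$ as $n\to\pm\infty$, then $\EXP\,h(\xi_N)\to\fh/a$, and $\frac1N\sum_{t<N}h(\xi_t)\to\fh/a$ in $L^2$.
\end{corollary}

\begin{proof}
Subtracting $\fh/a$ from $h$, we may assume that $\Theta_h(r)=o(r)$. Fix $\Lambda\ge1$. Lemma \ref{LmAv} with $g=1$ and $r=\Lambda\sqrt N$, together with \eqref{Mom}, gives for $1\le t\le N$
\[
|\EXP_zh(\xi_t)|\le\eta_N\Big(\frac Nt\Big)^{3/4}+C\,\frac{N+x(z)^2}{\Lambda^2N},\qquad\text{where }\ \eta_N=\frac{C\Lambda^{1/2}\Theta_h(\Lambda\sqrt N)}{\sqrt N}\to0 .
\]
For the first claim take $t=N$, and let $N\to\infty$ and then $\Lambda\to\infty$. For the second, apply this bound at $z=\xi_k$ with $k<N$. By the Markov property and \eqref{Mom},
\[
|\EXP[h(\xi_k)h(\xi_{k+t})]|\le C\eta_N(N/t)^{3/4}+C\Lambda^{-2}.
\]
Summing over $k$ and $t$ we get $\EXP\big(\frac1N\sum_{t<N}h(\xi_t)\big)^2\le C(N^{-1}+\eta_N+\Lambda^{-2})$, and we conclude in the same way.
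\end{proof}

\section{The Central Limit Theorem.}\label{ScCLT}

\subsection{Reduction to lazy walks.}
Let $\nu_t$ be the number of heads in $t$ tosses of a fair coin independent of $\xi$. The walk $\hat\xi_t=\xi_{\nu_t}$ is lazy and has kernel $(I+\fP)/2$. It satisfies our assumptions with the same $\fm$, $\rho$ and $a$, and with $D/2$ in place of $D$. By Hoeffding's inequality, $|\nu_{2t}-t|\le\sqrt N\ln N$ for all $t\le N$ with probability $1-O(N^{-2})$. So, by \eqref{Azuma}, the martingale $\hat M_t=\fm(\hat\xi_t)$ satisfies
\begin{equation}\label{Lazy}
\max_{t\le N}|\hat M_{2t}-M_t|\le N^{1/4}\ln^{3/2}N\quad\text{with probability }1-O(N^{-2}).
\end{equation}

\subsection{Functional CLT.}
\begin{proof}[Proof of Theorem \ref{ThFCLT}]
By \eqref{Av}, $|X_t-M_t|\le\eps|M_t|+C_\eps$ for every $\eps>0$, so it suffices to treat $M$. By \eqref{Lazy} we may assume that the walk is lazy. Lemma \ref{LmCurrent}(c) gives $S_\fq(n)/n\to2J$. Hence $\frac1N\sum_{t<N}\fq(\xi_t)\to D$ in probability, by Corollary \ref{CrLLN}. It remains to apply the martingale CLT \cite[Theorem 3]{Bn}: a martingale with bounded increments, whose predictable quadratic variation at time $N$ is asymptotic to $DN$ in probability, converges after diffusive rescaling to the Brownian Motion with variance $Ds$.
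\end{proof}

\subsection{Rate of convergence.}
\begin{proof}[Proof of Theorem \ref{ThRate}]
Suppose first that the walk is lazy. Let $r=C_0\sqrt N\ln N$ and $h=\fq-D$. By Lemma \ref{LmCurrent}(c),
\[
S_h(n)=2J(\fm(n,1)-n)-D(S_1(n)-an)+O(1),
\]
so $\Theta_h(r)\le Cr^{1-\beta}$. Fix $y\in\reals$; no constant below depends on $y$. For $\tau\ge1$ put
\[
F_\tau(s)=\Phi\Big(\frac{y-s}{\sqrt{D\tau}}\Big),\qquad G_\tau(s)=\tau^{-3/2}e^{-|y-s|/\sqrt\tau}.
\]
Then $\partial_\tau F_\tau=\frac D2F_\tau''$ and $|F''_\tau|\le C/\tau$. If $\tau\le\tau'\le\tau+1$ and $|s'-s|\le K$, then the third and fourth derivatives of $F_{\tau'}$ at $s'$ are $O(G_\tau(s))$. The second part of Lemma \ref{LmCurrent}(c) gives $\sum_zG_\tau(\fm(z))\le C/\tau$. Together with Proposition \ref{PrHeat}, this yields
\begin{equation}\label{GBound}
\|F_\tau''\circ\fm\|_{BV}\le C\tau^{-1},\qquad \EXP\, G_\tau(M_t)\le Ct^{-1/2}\tau^{-1}\quad(t\ge1).
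\end{equation}

Expand $F_\tau(M_{t+1})$ and $F_{\tau+1}(M_t)$ by Taylor's formula around $(\tau,M_t)$. Since $M$ is a martingale,
\[
\EXP\big[F_\tau(M_{t+1})-F_{\tau+1}(M_t)\big]=\tfrac12\,\EXP\big[h(\xi_t)F_\tau''(M_t)\big]+O\big(\EXP\, G_\tau(M_t)\big).
\]
For $t=0$ the right side is $O(\tau^{-1})$. For $1\le t<N$ it is $O(r^{3/2-\beta}t^{-3/4}\tau^{-1})$, by Lemma \ref{LmAv}, \eqref{GBound} and \eqref{Azuma}. Take $\tau=N-t$ and sum over $0\le t<N$. The left side telescopes, and
\[
\big|\EXP F_1(M_N)-F_{N+1}(M_0)\big|\le\frac CN+Cr^{3/2-\beta}\sum_{t=1}^{N-1}\frac{t^{-3/4}}{N-t}\le CN^{-\beta/2}\ln^{5/2}N ,
\]
because the last sum is $O(N^{-3/4}\ln N)$. We have $|F_1(s)-1_{s\le y}|\le CG_1(s)$, so $\EXP F_1(M_N)=\Prob(M_N\le y)+O(N^{-1/2})$ by \eqref{GBound}. Also $F_{N+1}(M_0)=\Phi(y/\sqrt{DN})+O(N^{-1/2})$. Therefore
\begin{equation}\label{BEM}
\sup_y\big|\Prob(M_N\le y)-\Phi(y/\sqrt{DN})\big|\le CN^{-\beta/2}\ln^{5/2}N .
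\end{equation}

Since $\Phi$ is Lipschitz, changing $M_N$ by at most $\delta$ outside an event of probability $p$ adds at most $C\delta/\sqrt N+p$ to this bound. By \eqref{AvRate} and \eqref{Azuma}, we can pass from $M_N$ to $X_N$ with $\delta=Cr^{1-\beta}$ and $p=O(N^{-2})$. This proves the theorem for lazy walks. In general, apply \eqref{BEM} to $\hat M_{2N}$. By \eqref{Lazy}, we can pass from $\hat M_{2N}$ to $X_N$ with $\delta=Cr^{1-\beta}+N^{1/4}\ln^{3/2}N$ and $p=O(N^{-2})$.
\end{proof}

\section{Local Limit Theorem.}\label{ScLLT}

\subsection{General result.}
\begin{proof}[Proof of Theorem \ref{ThLLT}]
By compactness, it suffices to show that $a\sqrt N\,u_N(w_N)\to\varphi_D(s)$ whenever $x(w_N)/\sqrt N\to s$. Fix $\delta>0$ and let
\[
I_N=\{w:\ 0<x(w)-x(w_N)\le\delta\sqrt N\}.
\]
By \eqref{Av}, $\rho(I_N)\sim a\delta\sqrt N$. By Proposition \ref{PrHeat} and the Cauchy--Schwarz inequality, for $w\in I_N$,
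\[
|u_N(w)-u_N(w_N)|\le(\delta\sqrt N)^{1/2}\|\nabla u_N\|\le C\sqrt{\delta/N}.
\]
Averaging over $I_N$ with the weight $\rho$, we get
\[
a\sqrt N\,u_N(w_N)=\frac{a\sqrt N}{\rho(I_N)}\,\Prob(\xi_N\in I_N)+O(\sqrt\delta).
\]
By Theorem \ref{ThFCLT}, the first term on the right tends to $\frac1\delta\int_s^{s+\delta}\varphi_D$. Now let $\delta\to0$.
\end{proof}

\subsection{Examples.}
\begin{proof}[Proof of Corollary \ref{CrEx}]
Appendix \ref{App} shows that \eqref{AvRate} holds with $\beta=1$ in Example \ref{ExQP}, and with every $\beta<\frac12$ in Example \ref{ExInd}. In Example \ref{ExPert}, properties (I) and (II) hold with
\[
\fm(n+1)-\fm(n)=\Delta_n:=\prod_{j\le n}\frac{q_j}{p_j},\qquad\rho(n)=\frac1{2p_n\Delta_n}.
\]
Both quantities are $1+O(|n|^{1-\kappa})$. So $a=D=1$, and \eqref{AvRate} holds for every $\beta<\min(\kappa-1,1)$. This proves (a) and (b).

For (c), fix $e\in\{0,1\}$, condition on $\xi_e$, and consider the walk $(\xi_{2t+e}-e)/2$. It is lazy and satisfies our assumptions with the harmonic function $\frac12\fm(2n+e)$, the invariant measure $\rho(2n+e)$, and $a=1$. Its variance constant is $\frac12$, by the CLT for $\xi$. Theorems \ref{ThLLT} and \ref{ThMix} for this walk give (c).
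\end{proof}

\appendix
\section{Averaging in quasiperiodic and independent environments.}\label{App}
We check \eqref{AvRate} in Examples \ref{ExQP} and \ref{ExInd}. The plan is that of \cite[Section 6.4 and Appendix C]{DG}, but no result of that paper is used.

Let $T$ be the rotation or the shift on the space of environments. Call a bounded function $f(\omega)$ \emph{regular} if it is $C^\infty$ in Example \ref{ExQP}, and if in Example \ref{ExInd} it is almost surely within $C\theta^L$ of a function $f^{(L)}$ of the coordinates in $[-L,L]$, for some $\theta<1$ and all $L$. We identify a stationary sequence $f(T^n\omega)$ with $f$.

Following \cite{BG1}, let $\zeta_n$ be the stochastic matrices and $\sigma_n$ the probability row vectors such that
\[
\zeta_n=W_nP_n,\qquad W_n=(I-R_n-Q_n\zeta_{n-1})^{-1},\qquad\sigma_{n+1}=\sigma_n\zeta_n ,
\]
and let $A_n=W_nQ_n$. We quote the following facts.

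\smallskip
(F1) The entries of $\zeta_n$ and $A_n$ lie in an interval $[c,C]$, and $\zeta$ is regular (\cite[Remark 2.2 and Lemma 12.1]{DG4}, \cite[Appendix D]{DG2}).

(F2) In both examples \cite[Sections 6, 7]{DG4} constructs $\fm$ and $\rho$ satisfying (I) and (II). The sequence $\rho_n$ is stationary and $\rho_n=\rho_{n+1}Q_{n+1}W_n$. Up to a bounded error, $\fm(n,i)$ is the Birkhoff sum of $\sigma_kw_k$ from $0$ to $n$, where $w$ is a positive stationary solution of $w_n=A_nw_{n-1}$ with $\ln\|w_n\|$ bounded. In Example \ref{ExQP} all these functions are continuous on $\Tor^d$.
\smallskip

Normalize $\fm$ so that $\sigma w$ has mean $1$. Then \eqref{Av} follows from the ergodic theorem, and in Example \ref{ExQP} it holds for every $\omega$ by unique ergodicity. The rest of the appendix is needed only for the rate.

\begin{lemma}\label{LmReg}
Let $B$ be a regular matrix function with entries in $[c,C]$. Let $f$ be a positive vector function with $f\circ T=Bf$ or $f\circ T^{-1}=Bf$, such that $b=\ln\|f\|$ is bounded (and continuous in Example \ref{ExQP}). Then $f$ is regular.
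\end{lemma}

\begin{proof}
By Birkhoff's theorem \cite[Chapter XVI]{Bf}, the matrices $B$ map the positive directions into a bounded set and uniformly contract Hilbert's metric, which is a norm in logarithmic coordinates. The direction $\bar f=f/\|f\|$ is the invariant section of this family of contractions.

In Example \ref{ExQP}, $\bar f$ is smooth by the $C^r$ section theorem \cite[Section 3]{HPS}: the invariant section of a smooth uniform fiber contraction over an isometry is smooth. In Example \ref{ExInd}, $\bar f$ is exponentially close to the direction obtained by applying the $L$ preceding matrices to $\one$. Replacing each of them by its approximation $B^{(L)}$ costs $O(L\theta^L)$, so $\bar f$ is regular.

It follows that $b\circ T-b=\phi$ with $\phi$ regular. In Example \ref{ExQP}, the Fourier coefficients of $b$ are those of $\phi$ divided by $e^{ik\cdot\gamma}-1$, so $b$ is smooth by the Diophantine condition. In Example \ref{ExInd} we use Liv\v sic's argument \cite{Lv}. Let $\omega'$ be obtained from $\omega$ by resampling the coordinates to the left of $-L$. Then
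\[
b(\omega)-b(\omega')=b(T^n\omega)-b(T^n\omega')-\sum_{j=0}^{n-1}\big(\phi(T^j\omega)-\phi(T^j\omega')\big).
\]
The sum is $O(\theta^L)$. The difference preceding it tends to $0$ in probability as $n\to\infty$, because $b$ is an $L^2$ limit of functions of finitely many coordinates. So $b(\omega)-b(\omega')=O(\theta^L)$ almost surely. Using $T^{-1}$, the same holds for the coordinates to the right of $L$. Hence $b$ is regular.
\end{proof}

The matrix $W_n=(I+A_n\zeta_{n-1})(I-R_n)^{-1}$ is bounded, so (F1) shows that $W$ and $A$ are regular. The row vectors $l_n=\rho_{n+1}Q_{n+1}$ satisfy $\rho_n=l_nW_n$ and $l_{n-1}=l_nA_n$. In particular they are positive, and $\ln\|l_n\|$ is bounded by Lemma \ref{LmCurrent}(b). Thus Lemma \ref{LmReg} applies to $w$ and to the transposes of $\sigma$ and $l$. Consequently $\sigma w$ and $\rho\one$ are regular.

It remains to estimate the Birkhoff sums of a regular function $f$ with zero mean. In Example \ref{ExQP}, the same Fourier computation shows that $f$ is a smooth coboundary, so the sums are bounded. In Example \ref{ExInd}, replace $f$ by $f^{(L)}$ with $L=\lceil\ln^2|n|\rceil$, and split the sum into $2L+1$ sums of independent bounded terms. Hoeffding's inequality and the Borel--Cantelli lemma give the almost sure bound $O(|n|^{1/2+\eps})$. This proves \eqref{AvRate} with $\beta=1$ and with every $\beta<\frac12$, respectively.

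\begin{thebibliography}{99}
\bibitem{Bf} G. Birkhoff: {\it Lattice Theory,} 3rd edition, AMS Colloquium Publications {\bf 25}.

\bibitem{B} E. Bolthausen: {\it Exact convergence rates in some martingale central limit theorems,} Ann. Probab. {\bf 10} (1982) 672--688.

\bibitem{BG1} E. Bolthausen, I. Goldsheid: {\it Recurrence and transience of random walks in random environments on a strip,} Comm. Math. Phys. {\bf 214} (2000) 429--447.

\bibitem{BG2} E. Bolthausen, I. Goldsheid: {\it Lingering random walks in random environment on a strip,} Comm. Math. Phys. {\bf 278} (2008) 253--288.

\bibitem{Br} J. Br\'emont: {\it Random walk in quasi-periodic random environment,} Stoch. Dyn. {\bf 9} (2009) 47--70.

\bibitem{Bn} B. M. Brown: {\it Martingale central limit theorems,} Ann. Math. Statist. {\bf 42} (1971) 59--66.

\bibitem{De} J.-M. Derrien: {\it A local limit theorem in stationary random environment of conductances on $\integers$,} arXiv:1302.0225.

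\bibitem{DKo} J.-D. Deuschel, H. K\"osters: {\it The quenched invariance principle for random walks in random environments admitting a bounded cycle representation,} arXiv:0806.2525.

\bibitem{DKu} J.-D. Deuschel, T. Kumagai: {\it Markov chain approximations to nonsymmetric diffusions with bounded coefficients,} Comm. Pure Appl. Math. {\bf 66} (2013) 821--866.

\bibitem{DG2} D. Dolgopyat, I. Goldsheid: {\it Limit theorems for random walks on a strip in subdiffusive regimes,} Nonlinearity {\bf 26} (2013) 1741--1782.

\bibitem{DG4} D. Dolgopyat, I. Goldsheid: {\it Central Limit Theorem for recurrent random walks on a strip with bounded potential,} Nonlinearity {\bf 31} (2018) 3381--3412.

\bibitem{DG} D. Dolgopyat, I. Goldsheid: {\it Constructive approach to limit theorems for recurrent diffusive random walks on a strip,} Asymptotic Analysis, doi:10.3233/ASY-201619; arXiv:2008.11072. (We follow the numbering of the arXiv version.)

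\bibitem{Du} N. Dungey: {\it Properties of centered random walks on locally compact groups and Lie groups,} Rev. Mat. Iberoam. {\bf 23} (2007) 587--634.

\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub: {\it Invariant manifolds,} Lecture Notes in Math. {\bf 583} (1977) Springer, Berlin.

\bibitem{Lv} A. N. Liv\v sic: {\it Cohomology of dynamical systems,} Izv. Akad. Nauk SSSR Ser. Mat. {\bf 36} (1972) 1296--1320.

\bibitem{Ma} P. Mathieu: {\it Carne--Varopoulos bounds for centered random walks,} Ann. Probab. {\bf 34} (2006) 987--1011.

\bibitem{N} J. Nash: {\it Continuity of solutions of parabolic and elliptic equations,} Amer. J. Math. {\bf 80} (1958) 931--954.

\bibitem{S1} Ya. G. Sinai: {\it The limiting behavior of a one-dimensional random walk in a random medium,} Theory Probab. Appl. {\bf 27} (1982) 256--268.

\bibitem{So} F. Solomon: {\it Random walks in a random environment,} Ann. Probab. {\bf 3} (1975) 1--31.

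\bibitem{Stn} M. Stenlund: {\it A local limit theorem for random walks in balanced environments,} Electron. Commun. Probab. {\bf 18} (2013) paper 19.
\end{thebibliography}
\end{document}
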